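\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\X}{\mathbf X}
\newcommand{\A}{\mathbf A}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\sloppy
\title[Exact simulation of coupled CTRW limits]{Exact simulation of coupled continuous time random walk limits and their exit events through a walk on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The scaling limit of a coupled continuous time random walk (CTRW) is an operator stable L\'evy process, read at the passage times of a stable subordinator with which it shares jumps. Barczyk and Kern (2013) represented these limits by series and noted that no efficient way to simulate them was known. We solve this problem for arbitrary couplings. Values at given times are sampled exactly, and the whole path is approximated uniformly, with a guaranteed error and at a cost of optimal order. For strictly stable limits whose jumps are not confined to a half-space, we also sample exactly the time and place of exit from any convex domain. The main tool is a walk on spheres for general operator stable processes without Gaussian part. It allows infinite variation and singular spectral measures, and it evaluates no transition density.
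\end{abstract}

\maketitle

\section{Introduction}

Let $(J_i,\X_i)_{i\in\mathbb N}$ be i.i.d.\ pairs of a waiting time $J_i>0$ and a jump $\X_i\in\R^d$, with arbitrary dependence inside each pair, and let $N_t$ be the number of waiting times completed by time $t$. The sums
\[
 \X_1+\dots+\X_{N_t}\quad\text{and}\quad \X_1+\dots+\X_{N_t+1}
\]
are the backward- and the forward-coupled CTRW. Suppose that the normalized partial sums of the pairs converge to a L\'evy process $W=(D,\A)$, where $D$ is an $\alpha$-stable subordinator, $0<\alpha<1$, and $\A$ is full and operator stable without Gaussian part. By \cite{BMS,SH} the two walks have the scaling limits
\begin{equation}\label{limits}
 Y^-(t)=\lim_{s\downarrow t}\A(L(s)-),\qquad Y^+(t)=\A(L(t)),
\end{equation}
where $L(t)=\inf\{u:D(u)>t\}$. These processes model anomalous transport. Their laws solve equations that are nonlocal jointly in space and time \cite{JKMS} and are explicit only in special cases; see \cite{BT} for a recent survey. Barczyk and Kern \cite{BK} expanded $Y^-$ and $Y^+$ in series of LePage type \cite{LP}, proposed these series as a basis for simulation, and pointed out that no efficient algorithm was available.

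Truncating the series has two drawbacks. If $\A$ is $\beta$-stable, then accuracy $\varepsilon$ for $\A$ alone takes about $\varepsilon^{-2\beta/(2-\beta)}$ terms. Moreover, truncating $D$ displaces the jump times of $Y^\pm$, so that the approximations do not converge uniformly. Gaussian corrections \cite{AR,CMR} reduce the bias but do not remove it. Exact methods exist for parts of the problem. Chi \cite{Chi} samples first passage events for a class of real L\'evy processes of bounded variation, and Gonz\'alez C\'azares, Lin and Mijatovi\'c \cite{GLM} give fast algorithms for subordinators. On this basis Bio\v{c}i\'c, Cede\~no-Gir\'on and Toaldo \cite{BCT} sample the finite-dimensional distributions of $L$ with the undershoot and overshoot of $D$. This yields \eqref{limits} when $\A$ is independent of $D$, or is an independent process evaluated at $D$, provided that the independent process can be sampled. The supremum and the convex minorant of a real stable process are treated in \cite{GMU1,GMU2}. For isotropic stable processes, Kyprianou, Osojnik and Shardlow \cite{KOS} sample the exit position from a domain by Muller's walk on spheres \cite{Mu}. Their walk rests on the explicit Poisson kernel of a ball and does not produce the exit time. We know of no earlier exact method for the exit event of a general stable process of infinite variation.

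We construct a walk on spheres for every operator stable process without Gaussian part (Theorem \ref{step}). One step samples exactly a stopping time and the position at that time, and the path is certain to stay in a fixed ball until then. The input is a sampler for the spectral measure, its first two moments, the exponent and the drift. The cost has finite moments of all orders. From such steps we obtain the exact values of $Y^\pm$ at $l$ given times at cost $O(l)$, together with uniform approximations of the paths (Theorem \ref{paths}). For strictly $\beta$-stable $\A$, a guaranteed error $\varepsilon$ costs $O(\varepsilon^{-\beta})$. This is the order of the number of jumps that any such approximation has to reproduce. We also obtain exact exit times and positions (Theorem \ref{exit}), hence unbiased samples of the limits with absorbing boundaries. The results for the L\'evy process itself extend to tempered stable processes of infinite variation on the line (Corollary \ref{tempered}).

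The idea is to hide the small jumps behind a bounded random summand whose value is never looked at. We call it a buffer. The sum of buffer and small jumps stays in a ball, and keeps the law of the buffer, up to an exponential time. Buffers are split off from earlier large jumps, and they can be produced faster than they are used up. Several ingredients are classical. The exponential time is an embedding in the spirit of Rost \cite{Ro}, used like the dual processes of Diaconis and Fill \cite{DF}. The splitting follows Nummelin \cite{Nu}, and the smoothing effect of a few terms of a LePage series was exploited in \cite{BJP}. Locating the last exceptional scale is a device from simulation with guaranteed errors \cite{BCD}. We also use Devroye's series method \cite{De} and Huber's Bernoulli factory \cite{Hu}.

\section{Preliminaries}

Let $F$ be a linear operator on a Euclidean space whose eigenvalues have real parts greater than $1/2$, and let $V\neq0$ be a bounded random vector. We consider a L\'evy process $W$ without Gaussian part and with L\'evy measure
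\begin{equation}\label{levy}
 \eta(G)=\int_0^\infty \PP(s^{-F}V\in G)\,ds .
\end{equation}
Every operator stable law without Gaussian part has this form, the law of $V$ being its rescaled spectral measure; see \cite[Chapter 7]{MS}. In particular this covers the pair $(D,\A)$, with $F=\operatorname{diag}(1/\alpha,E)$ and $E$ an exponent of $\A$; see \cite{BMS}. We do not assume that $W$ is full.

Realize $W$ by a Poisson process of points $(u,s,v)$ with intensity $du\,ds\,\PP(V\in dv)$. Such a point is a jump $s^{-F}v$ at time $u$, and we call $s$ its label. For every $c>0$,
\begin{equation}\label{ito}
 W(t)=t\,b(c)+\sum_{u\le t,\ s\le c}s^{-F}v+Z_c(t),\qquad b(c)=b(1)-\int_1^c s^{-F}\E V\,ds,
\end{equation}
where $Z_c$ is the compensated sum of the jumps with label greater than $c$. The map $(u,s,v)\mapsto(u/c,cs,v)$ preserves the intensity. Hence
\begin{equation}\label{scaling}
 (W(ct))_{t\ge0}\stackrel{\mathcal D}{=}(c^FW(t)+t\mu(c))_{t\ge0},\qquad \mu(c)=c\,b(1/c)-c^Fb(1).
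\end{equation}
The process is strictly operator stable if $\mu\equiv0$.

Put $Z=Z_1$ and let $\nu$ be its L\'evy measure. The covariance of $Z(1)$ is
\[
 \Sigma=\int_1^\infty s^{-F}\,\E(VV^*)\,s^{-F^*}ds .
\]
Since $s\mapsto s^{-F}v$ is analytic, the jumps with labels in any interval span the same space $H$ as $\supp\eta$. This space is $F$-invariant and equals the range of $\Sigma$. In Sections \ref{sec.buffer} and \ref{sec.step} we choose the inner product so that $\Sigma$ is the identity on $H$, and we identify $H$ with $\R^n$. This changes only constants. All jumps lie in $\R^n$, although the drift need not, and
\begin{equation}\label{iso}
 \int\langle x,y\rangle^2\nu(dy)=|x|^2\quad(x\in\R^n),\qquad \int|y|^2\nu(dy)=n .
\end{equation}
Fix $a\in(1/2,1)$ and $\delta>0$ such that
\begin{equation}\label{decay}
 \|s^{-F}\|\le\delta s^{-a}\quad\text{and}\quad |s^{-F}V|\le\delta s^{-a}\qquad(s\ge1).
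\end{equation}
Then $|b(c)|\le Cc^{1/2}$ for $c\geq1$. Here and below $C$ denotes constants that may change from line to line.

We use the customary model of random variate generation \cite{De}. Real numbers are stored exactly. An arithmetic operation, a comparison, an elementary function, a matrix exponential in fixed dimension, a uniform variate and an independent copy of $V$ each cost one unit. The given data are $F$, $b(1)$, $\E V$, $\E(VV^*)$ and a bound for $|V|$. They determine all constants used by the algorithm of Section \ref{sec.step}. The integral in \eqref{ito} can be read off from a matrix exponential, so $b(c)$ and $\mu(c)$ are available at bounded cost.

A \emph{fast sampler} for a law is an algorithm whose output has exactly this law and whose cost has finite moments of all orders. For arbitrary random costs $C_i\geq0$ and a random index $N$,
\begin{equation}\label{holder}
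 \Big\|\sum_{i\le N}C_i\Big\|_p\le\sum_{i\ge1}\|C_i\|_{2p}\,\PP(N\ge i)^{1/(2p)}\qquad(p\geq1).
\end{equation}
In particular, a rejection method with fast trials and positive acceptance probability is fast. A \emph{randomized stopping time} is a stopping time for the right-continuous filtration generated by the Poisson process and by auxiliary variables which are independent of it and known at time zero. The strong Markov property of $W$ holds at such times.

\section{Buffers for the small jumps}\label{sec.buffer}

For $R\ge12n\delta$ let
\[
 \rho(x)=c_R\,(R^2-|x|^2)_+^3,\qquad \lambda=12n^2/R^2,
\]
where $c_R$ makes $\rho$ a probability density on $\R^n$. A \emph{buffer} is a random vector with density $\rho$. Let $\mathcal G$ and $\mathcal G^*$ be the generators of $Z$ and $-Z$, and put
\[
 \rho_1=\rho+\lambda^{-1}\mathcal G^*\rho,\qquad
 \mathcal G^*\rho(x)=\int\big(\rho(x-y)-\rho(x)+\langle y,\nabla\rho(x)\rangle\big)\,\nu(dy).
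\]

\begin{lem}\label{density}
The function $\rho_1$ is a probability density that vanishes for $|x|>R+\delta$. Both $\rho$ and $\rho_1$ have fast samplers.
\end{lem}

\begin{proof}
The jumps of $Z$ are bounded by $\delta$, which gives the statement on the support, and $\int\mathcal G^*\rho=0$. Write $g=R^2-|x|^2$, $h=2\langle x,y\rangle-|y|^2$ and
\[
 \Gamma(x,y)=(g+h)_+^3-g_+^3-3g_+^2h .
\]
By convexity $\Gamma\ge0$, and \eqref{iso} gives
\[
 \mathcal G^*\rho(x)/c_R=\int\Gamma(x,y)\,\nu(dy)-3ng_+^2 .
\]
Let $g>0$. If $g+h\ge0$, then $\Gamma=h^2(3g+h)\ge2gh^2$. Otherwise $\Gamma=3g^2|h|-g^3\ge2g^2|h|$. In both cases $\Gamma\ge2g^2h^2/\max(g,|h|)$.

Consider the layer $0<g\le R^2/(4n)$. For $|y|\le\delta$ we have $|h|\le3R\delta\le R^2/(4n)$ and $h^2\ge2\langle x,y\rangle^2-\delta^2|y|^2$. Therefore
\[
 \Gamma(x,y)\ge\Gamma_0(x,y):=\frac{8ng^2}{R^2}\big(2\langle x,y\rangle^2-\delta^2|y|^2\big).
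\]
Since $|x|^2\ge3R^2/4$ in the layer, \eqref{iso} yields
\[
 \int\Gamma_0(x,y)\,\nu(dy)=\frac{8ng^2}{R^2}(2|x|^2-n\delta^2)\ge8ng^2 .
\]
Outside the layer put $\Gamma_0=0$. There $\lambda g_+^3\ge3ng_+^2$. Thus the explicit bounded function
\[
 f_0(x)=\lambda g_+^3-3ng_+^2+\int\Gamma_0(x,y)\,\nu(dy)
\]
is nonnegative everywhere, and
\[
 \lambda\rho_1(x)/c_R=f_0(x)+\int(\Gamma-\Gamma_0)(x,y)\,\nu(dy)\ge0 .
\]

By Taylor's formula $0\le\Gamma-\Gamma_0\le C|y|^2$ for $|y|\le\delta$. Let $s$ have the density $(2a-1)s^{-2a}$ on $(1,\infty)$ and be independent of $V$. By \eqref{decay} the random variable
\[
 f_0(x)+\frac{s^{2a}}{2a-1}\,(\Gamma-\Gamma_0)(x,s^{-F}V)
\]
lies in an interval $[0,C]$ that does not depend on $x$, and its mean is $\lambda\rho_1(x)/c_R$. Propose $x$ uniformly in a cube containing the support, and accept with probability equal to this variable divided by $C$. This is a fast sampler for $\rho_1$. Plain rejection works for $\rho$.
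\end{proof}

The next lemma says that a buffer absorbs the small jumps, and confines them, for an exponential time. We say that the buffer \emph{expires} at this time.

\begin{lem}\label{expiry}
Let $U$ be a buffer and $\mathbf e$ a standard exponential variable, with $U$, $\mathbf e$ and $Z$ independent. Put $X=U+Z$, $\phi=\lambda\rho_1/\rho$ on $\{|x|<R\}$, and
\[
 \gamma=\inf\Big\{t:\ \sup_{u\le t}|X(u)|\ge R\ \text{ or }\ \int_0^t\phi(X(u))\,du\ge\mathbf e\Big\}.
\]
Then $|Z(t)|\le2R+\delta$ for $t\le\gamma$, and
\begin{align}
 \PP(\gamma>t,\ X(t)\in dx)&=e^{-\lambda t}\rho(x)\,dx,\label{alive}\\
 \PP(\gamma\in dt,\ X(\gamma)\in dx)&=\lambda e^{-\lambda t}\rho_1(x)\,dt\,dx.\label{dead}
\end{align}
\end{lem}

\begin{proof}
The first claim is clear. For a path $w$ put
\[
 \Lambda_t(w)=\mathbf 1\Big\{\sup_{u\le t}|w(u)|<R\Big\}\exp\Big(-\int_0^t\phi(w(u))\,du\Big).
\]
Time reversal on $[0,t]$, see \cite[Section II.1]{Be}, gives for bounded measurable $f$
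\[
 \E\big(f(X(t));\gamma>t\big)=\int f(x)\,\E\big(\rho(x-Z(t))\Lambda_t(x-Z)\big)\,dx .
\]
Fix $|x|<R$ and let $\gamma_j$ be the first time at which $|x-Z|\ge R-1/j$. We have $\rho\in C^2$, and $\mathcal G^*\rho+(\lambda-\phi)\rho=0$ in the open ball. By It\^o's formula
\[
 M_t=\exp\Big(\lambda t-\int_0^t\phi(x-Z(u))\,du\Big)\rho(x-Z(t)),
\]
stopped at $\gamma_j$, is a local martingale. It is bounded on bounded time intervals because $\phi\ge0$. Hence
\[
 \rho(x)=\E(M_t;t<\gamma_j)+\E(M_{\gamma_j};\gamma_j\le t).
\]
The last term is at most $e^{\lambda t}\sup\{\rho(y):|y|\ge R-1/j\}$, which tends to zero. We obtain $\E(\rho(x-Z(t))\Lambda_t(x-Z))=e^{-\lambda t}\rho(x)$, and \eqref{alive} follows.

For $f\in C_c^2$ and $q>0$, Dynkin's formula and \eqref{alive} give
\begin{align*}
 \E\big(e^{-q\gamma}f(X(\gamma))\big)
 &=\int f\rho+\E\int_0^\gamma e^{-qu}(\mathcal Gf-qf)(X(u))\,du\\
 &=\int f\rho+\frac1{q+\lambda}\int f\,(\mathcal G^*\rho-q\rho)
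 =\frac{\lambda}{q+\lambda}\int f\rho_1 .
\end{align*}
This is \eqref{dead}.
\end{proof}

Buffers will be taken from the process itself. The sum of $n$ jumps has an absolutely continuous component, and from it one can split off any sufficiently small summand.

\begin{lem}\label{split}
Let $\xi=\sum_{i=1}^ns_i^{-F}V_i$, where the $s_i$ are uniform on $(1,2]$, the $V_i$ are copies of $V$, and all are independent. There are constants $r_0>0$ and $\theta\in(0,1/4]$ with the following property. Let $\pi$ be a law on $\{|x|\le r_0\}\subset\R^n$ with a fast sampler. From $(s_i,V_i)_{i\le n}$ and auxiliary randomness one can construct a flag $I\in\{0,1\}$ and a vector $U'$ such that $\PP(I=1)=\theta$ and, given $I=1$, the vector $U'$ has law $\pi$ and is independent of $\xi-U'$. The cost has finite moments of all orders.
\end{lem}

\begin{proof}
Put $\Phi(s)=\sum_is_i^{-F}V_i$ for $s\in[1,2]^n$. Its first and second derivatives are bounded by deterministic constants; let $M$ bound $|\det\Phi'|$. At the random point $s$ the columns of $\Phi'(s)$ are independent copies of $w=-s_1^{-1}Fs_1^{-F}V_1$, whose support spans $\R^n$. Hence
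\[
 \E(\det\Phi'(s))^2=n!\,\det\E(ww^*)>0,
\]
and we obtain $\epsilon_0>0$ with $\PP(|\det\Phi'(s)|\ge2\epsilon_0)\ge\epsilon_0$.

Divide $(1,2]^n$ into cubes of side $h$, and let $s^0$ be the center of the cube containing $s$. Call the outcome regular if $|\det\Phi'(s^0)|\ge\epsilon_0$. Choose $h$ so small that regularity has probability at least $\epsilon_0$ and implies that $\Phi'(s^0)^{-1}\Phi'$ is within $1/2$ of the identity on the whole cube. In the regular case $\Phi$ is then a diffeomorphism on this cube, and the image contains the ball of radius $2r_0$ about $\Phi(s^0)$, for a deterministic $r_0>0$.

Draw $U'$ from $\pi$ independently. If the outcome is regular and $|\xi-U'-\Phi(s^0)|\le r_0$, accept it with probability $|\det\Phi'(s)|/M$. Reject it in all other cases. Condition on $(V_i)_{i\le n}$, $s^0$ and $U'$, in the regular case. On the image of the cube, $\xi$ has the density $h^{-n}/|\det\Phi'|$. So on the event of acceptance $\xi-U'$ has the constant subprobability density $h^{-n}/M$ on the ball of radius $r_0$ about $\Phi(s^0)$. This does not depend on $U'$. Given acceptance, $U'$ therefore has law $\pi$ and is independent of $\xi-U'$.

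The acceptance probability $p$ is at least $\epsilon_0h^{-n}/M$ times the volume of that ball. Choose $\theta\le1/4$ such that $2\theta$ is below this bound. Using independent repetitions of the experiment, Lemma \ref{factory} produces a coin with success probability $\theta/p$. Put $I=1$ if the outcome was accepted and this coin succeeds.
\end{proof}

\section{Exact steps of operator stable processes}\label{sec.step}

At time zero no buffer is available, since no jump has occurred. We therefore run through infinitely many scales that accumulate at time zero, and each scale passes buffers to the next larger one. Only finitely many scales will have to be simulated.

\begin{thm}\label{step}
Let $W$ be a L\'evy process without Gaussian part and with L\'evy measure \eqref{levy}. There are constants $R_0,\kappa>0$, a randomized stopping time $\tau$, and a random vector $\Delta$ equal either to $0$ or to $W(\tau)-W(\tau-)$, with the following properties.
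\begin{enumerate}
\item[(a)] Almost surely $0<\tau\le R_0$, $\sup_{t<\tau}|W(t)|\le R_0$ and $|W(\tau)-\Delta|\le R_0$.
\item[(b)] $\PP(\Delta\in G)\ge\kappa\,\eta(G)$ for all Borel sets $G\subset\{|x|>R_0\}$.
\item[(c)] The support of $W(\tau)$ contains $\supp\eta$ and a translate of a ball of $H$.
\item[(d)] The triple $(\tau,W(\tau),\Delta)$ has a fast sampler.
\end{enumerate}
\end{thm}

\begin{rem}
The time $\tau$ is not the exit time of a ball, and a walk on spheres does not need it to be. The construction works because a buffer of radius $R$ expires at a rate of order $R^{-2}$, whereas jumps that can carry such a buffer arrive at a rate of order at least $R^{-1/a}$, with $1/a<2$. We have not optimized the constants. They deteriorate with the dimension and as $a$ approaches $1/2$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{step}]
Take $r_0$ and $\theta$ from Lemma \ref{split}, and define $\sigma$ by $\delta(2\sigma)^aR=r_0$. Since $1/a<2$, we can fix $R\ge12n\delta$ so large that
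\begin{equation}\label{supply}
 2\sigma\le1\quad\text{and}\quad\theta\sigma/n\ge4\lambda .
\end{equation}
For a buffer $U$ we then have $|(2\sigma)^FU|\le r_0$. Put $m_k=\lceil2\lambda k\rceil$. Let $k_0\ge2$ satisfy $2^{-k_0/2}<\sigma$; it will be enlarged in Step 2.

\smallskip
\emph{Step 1: Blocks.} Let $t_k=\sum_{j\ge k}j2^{-j}=(k+1)2^{1-k}$. For $k\ge k_0$, block $k$ is the time interval $(t_{k+1},t_k]$. Thus block $k+1$ precedes block $k$. In block $k$ we use the local time $2^k(u-t_{k+1})\in(0,k]$ and the local label $2^{-k}s$. In these coordinates the Poisson process has its original intensity, and \eqref{ito} becomes
\begin{equation}\label{block}
 W(t_{k+1}+2^{-k}u)-W(t_{k+1})=2^{-k}u\,b(2^k)+2^{-kF}\big(S_k(u)+Z^k(u)\big).
\end{equation}
Here $Z^k$ is a copy of $Z$, and $S_k(u)$ is the sum of $s^{-F}v$ over the points with local time at most $u$ and local label $s\le1$. We call these points visible. A visible point has one of three types. It is \emph{large} if $s\le2^{-k/2}$, a \emph{source} if $\sigma<s\le2\sigma$, and \emph{ordinary} otherwise.

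Divide the sources of block $k$, in order of time, into groups of $n$, leaving fewer than $n$ over. A group contributes $\sigma^{-F}\xi$ to $S_k(k)$, with $\xi$ as in Lemma \ref{split}. Apply this lemma to every group, with $\pi$ the law of $(2\sigma)^FU$. If the flag is $1$, the contribution of the group splits into $2^FU$, for a buffer $U$, and an independent remainder. The first $m_{k-1}$ buffers obtained in this way, or all of them if there are fewer, are \emph{passed} to block $k-1$. Extend them by independent auxiliary buffers to an infinite sequence $(U_{k-1,i})_{i\ge1}$. Let $\widetilde S_k$ be $S_k(k)$ minus $2^F$ times the sum of the passed buffers. Let $\mathcal V_k$ consist of the times and types of the visible points, the flags, and $\widetilde S_k$. Conditioning on times, types and flags shows that
\begin{equation}\label{indep}
 (U_{k-1,i})_{i\ge1}\text{ is an i.i.d.\ sequence of buffers, independent of }\mathcal V_k .
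\end{equation}

The buffers $U_{k,i}$ are known at the beginning of block $k$. Apply Lemma \ref{expiry} to $U_{k,1}$ and $Z^k$. When this buffer expires, apply it to $U_{k,2}$ and the subsequent increments of $Z^k$, and so on. By the strong Markov property the expiry times form a Poisson process of rate $\lambda$. Put
\[
 X^k(u)=Z^k(u)+U_{k,1}+\dots+U_{k,m_k}.
\]
For fixed $u\le k$, let $u'$ be the minimum of $u$ and the $m_k$-th expiry time. Condition on the expiry times in $(0,u']$, and let $e$ be their number. By \eqref{alive} and \eqref{dead},
\begin{equation}\label{hidden}
 X^k(u')\text{ has the conditional density }\rho_1^{*e}*\rho^{*(m_k-e)}.
\end{equation}
Indeed, each expired buffer, together with the increment of $Z^k$ during its use, contributes an independent summand with density $\rho_1$. The buffer in use, together with its increment, contributes a summand with density $\rho$, and so does each unused buffer. Lemma \ref{expiry} also gives
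\begin{equation}\label{confined}
 \sup_{t\le u'}|Z^k(t)|\le m_k(2R+\delta).
\end{equation}

Let $\mathcal H_k$ consist of $Z^k$, the buffers $U_{k,i}$ and the expiry times in block $k$. The pair $(\mathcal V_{k+1},\mathcal H_k)$ is a function of the visible points of block $k+1$, of $Z^k$, and of auxiliary variables used nowhere else. Its two components are independent by \eqref{indep}. Consequently, for every $k$, the following objects are independent:
\begin{equation}\label{list}
 \text{the visible points and flags of block }k,\qquad \mathcal H_k,\qquad \mathcal V_j,\ \mathcal H_j\quad(j>k).
\end{equation}

\smallskip
\emph{Step 2: The stopping time.} For $k>k_0$ call block $k$ \emph{good} if it has no large point, at most $2k$ other visible points, fewer than $m_k$ expiry times, and at least $m_{k-1}$ flags equal to $1$. Otherwise call it \emph{bad}. Block $k_0$ is always bad. By \eqref{list} the blocks are bad independently of each other.

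Let $p_k$ be the probability that block $k$ is bad. A large point occurs with probability at most $k2^{-k/2}$. The number of other visible points is Poisson with mean at most $k$, and the number of expiry times is Poisson with mean $\lambda k$. The number of sources is Poisson with mean $\sigma k$, and each group has flag $1$ with probability $\theta$. By Chernoff bounds and \eqref{supply}, $p_k$ decays exponentially. We choose $\epsilon_1>0$ and enlarge $k_0$ so that
\begin{equation}\label{bad}
 p_k\le 1-\exp(-e^{-\epsilon_1k})\qquad(k>k_0).
\end{equation}

Let $K$ be the largest index of a bad block, which is finite by \eqref{bad}. Let $u_k$ be the earliest of four local times in block $k$: the first large point, the $(2k+1)$-th other visible point, the $m_k$-th expiry, and the end $k$ of the block. Put
\[
 \tau=t_{K+1}+2^{-K}u_K .
\]
Let $\Delta$ be the jump at $\tau$ if it comes from a large point, and $\Delta=0$ otherwise. At local time $u_k$ it is known whether block $k$ is bad. Thus $\tau$ is the infimum of countably many stopping times, the $k$-th being infinite if block $k$ is good, and so $\tau$ is a stopping time.

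Consider \eqref{block} for $u\le u_k$. A visible point that is not large has original label at least $2^{k/2}$, so its jump has norm at most $\delta2^{-ak/2}$. There are at most $2k+1$ such points. The drift term is at most $Ck2^{-k/2}$, and $Z^k$ is controlled by \eqref{confined}. Apart from a large jump at $u_k$, the increment \eqref{block} is therefore at most $C2^{-k/5}$. Summation gives
\begin{equation}\label{radius}
 \sup_{t<\tau}|W(t)|\le C2^{-K/5},\qquad |W(\tau)-\Delta|\le C2^{-K/5}.
\end{equation}
This proves (a), where we take $R_0\ge\delta$.

For every $k\ge k_0$ it has positive probability that $K=k$ and that $\tau$ is the time of a large point. Given this event, $\Delta$ is distributed as $s^{-F}V$ with $s$ uniform on $(0,2^{k/2}]$. Jumps of norm greater than $\delta$ have label less than $1$, so the choice $k=k_0$ gives (b). Letting $k\to\infty$ and using \eqref{radius}, we see that the support of $W(\tau)$ contains $\supp\eta$.

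\smallskip
\emph{Step 3: The law of $W(\tau)$.} We count each passed buffer with the block that uses it. Put
\begin{align*}
 Q_j&=j2^{-j}b(2^j)+2^{-jF}\big(\widetilde S_j+X^j(j)\big),\\
 Q_k^*&=u_k2^{-k}b(2^k)+2^{-kF}\big(S_k(u_k)+X^k(u_k)\big).
\end{align*}
A good block $j$ gives up $2^{-(j-1)F}(U_{j-1,1}+\dots+U_{j-1,m_{j-1}})$, and exactly this vector has been added to block $j-1$. These vectors tend to zero as $j\to\infty$. Hence
\begin{equation}\label{series}
 W(\tau)=Q_K^*+\sum_{j>K}Q_j,\qquad |Q_j|\le C2^{-j/5}\quad(j>K).
\end{equation}

Condition on $K=k$. By \eqref{list} the triple $(u_k,Q_k^*,\Delta)$ and the vectors $Q_j$, $j>k$, are independent. The triple has its law given that block $k$ is bad, and $Q_j$ has its law given that block $j$ is good. These laws can be generated in three stages.

First draw the five \emph{counts} of the block, conditionally on its being bad or good. They are the numbers of large points, sources, ordinary points, expiry times, and flags equal to $1$. Then place the times uniformly, distribute the flags uniformly among the groups, compute the local stopping time, and discard the later expiry times. What is retained determines whether the block is good.

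Second, draw the visible jumps given their types and flags. For a group, repeat the experiment of Lemma \ref{split} until the prescribed flag appears. This yields $S_k(u_k)$ and $\Delta$ in the bad block, and $\widetilde S_j$ in a good block.

Third, draw $X^k(u_k)$ or $X^j(j)$ independently from \eqref{hidden}, using Lemma \ref{density}. Formula \eqref{hidden} applies because the visible points and flags of a block are independent of its $\mathcal H$, and because later expiry times have not been retained.

In the good block $k+1$ we have $e<m_{k+1}$. So we may write
\begin{equation}\label{spare}
 Q_{k+1}=Q_{k+1}'+2^{-(k+1)F}U
\end{equation}
in law, where $U$ is a buffer independent of everything else, and $Q'_{k+1}$ is generated with one factor $\rho$ less. This completes the proof of (c).

\smallskip
\emph{Step 4: The algorithm.} The first four counts are independent Poisson variables, and the fifth is conditionally binomial. All parameters are known. Only polynomially many count vectors are good, so $p_k$ can be computed at a cost polynomial in $k$.

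To sample $K$, draw a Poisson process on $\{k>k_0\}$ with intensities $e^{-\epsilon_1k}$. It consists of a Poisson number of geometric variables. Keep each occupied index $k$ with probability $p_k/(1-\exp(-e^{-\epsilon_1k}))$, which is at most one by \eqref{bad}. The largest index kept, or $k_0$ if there is none, has the law of $K$. This sampler is fast.

Given $K=k$, draw the counts of the bad block by inversion, running through the bad count vectors in order of their maximum norm. This and the generation of the block take a number of operations and of calls to fast samplers that is polynomial in $k+|N_k|$, where $N_k$ is the count vector. For every $p$, the Cauchy--Schwarz inequality and \eqref{bad} give
\[
 \E(K+|N_K|)^p\le\sum_k p_k^{1/2}\big(\E(k+|N_k|)^{2p}\big)^{1/2}<\infty .
\]
So $(\tau,Q_K^*,\Delta)$ is generated fast. The counts of a good block $j$ are drawn by rejection, with acceptance probability at least $1/e$. Every $L^p$-norm of the cost of $Q_j$ is thus bounded by a polynomial in $j$.

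It remains to sum the series \eqref{series} in finite time. By the bound in \eqref{series} there is an integer $k'$ with $k+1\le k'\le Ck$ such that the series
\[
 \Theta=2^{(k+1)F}\sum_{j>k'}Q_j^\circ
\]
has a remainder of norm at most $2^{-i/5}$ after $i$ terms, for every $i\geq0$. Here $Q_j^\circ$ is the orthogonal projection of $Q_j$ onto $H$. The component of $W(\tau)$ orthogonal to $H$ is that of $\tau b(1)$, which is already known. Generate $Q'_{k+1},Q_{k+2},\dots,Q_{k'}$. In view of \eqref{spare} we only need an independent sample of $U+\Theta$, which has the density $x\mapsto\E\rho(x-\Theta)$.

Propose $x$ uniformly in $[-R-1,R+1]^n$ and $w$ uniformly in $[0,\rho(0)]$. Accept $x$ if $w<\rho(x-\Theta)$, with a fresh copy of $\Theta$ in every trial. The acceptance probability is a positive constant, and the accepted point has the required density. Since $\rho$ is Lipschitz, $i$ terms of $\Theta$ decide the inequality unless $|w-\rho(x-\Theta)|\le C2^{-i/5}$. This event has probability at most $C2^{-i/5}$. By \eqref{holder}, given $K=k$, every $L^p$-norm of the cost of summing the series is bounded by a polynomial in $k$. As $K$ has an exponential tail, (d) follows.
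\end{proof}

\section{Simulation of coupled CTRW limits}

Now let $W=(D,\A)$ be as in the introduction, with the usual Euclidean norm, and let $\eta_{\A}$ be the L\'evy measure of $\A$. By \eqref{scaling}, Theorem \ref{step} provides a \emph{step of scale $c$} for every $c>0$. Its duration is $c\tau$, its increment is $c^FW(\tau)+\tau\mu(c)$, and its \emph{terminal jump} is $c^F\Delta$. Apart from the terminal jump, $D$ moves by at most $R_0c^{1/\alpha}$ during the step, and $\A$ by at most $R_0(\|c^E\|+|\mu(c)|)$.

We concatenate independent steps and choose each scale as a function of the preceding output. By the strong Markov property, the output then has the law of a skeleton $(\tau_j,W(\tau_j))_{j\geq0}$ of a true path of $W$, along with the terminal jumps. All almost sure statements below refer to this path. The costs of the steps are i.i.d., and the number $N$ of steps is a stopping time. By \cite[Section 1.5]{Gut} the total cost has $L^p$-norm at most $C_p\|N\|_p$ for every $p\ge1$.

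For $c_*\in(0,\infty]$ put
\[
 \varepsilon=\varepsilon(c_*)=R_0\sup_{c\le c_*}\big(\|c^E\|+|\mu(c)|\big).
\]
This tends to zero with $c_*$. If $\A$ is strictly $\beta$-stable, then $1/c_*=(R_0/\varepsilon)^\beta$.

\begin{thm}\label{paths}
Let $0<T_1<\dots<T_l=T$ and $c_*\in(0,\infty]$. There is an algorithm that returns exactly the vectors
\[
 \big(L(T_i),\ W(L(T_i)-),\ W(L(T_i))\big),\qquad1\le i\le l,
\]
and hence the values $Y^\pm(T_i)$, together with step functions $\widehat Y^\pm$ such that
\[
 \sup_{t\le T}|Y^\pm(t)-\widehat Y^\pm(t)|\le\varepsilon\quad\text{almost surely.}
\]
For every $p\ge1$ its cost has $L^p$-norm at most $C_p(l+T^\alpha/c_*)$.

If $\A$ is strictly operator stable and $c_*<\infty$, then the expected number of jumps of $Y^\pm$ in $[0,T]$ with norm greater than $2\varepsilon$ is at least $C^{-1}T^\alpha/c_*-1$. The constants do not depend on the times or on $c_*$.
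\end{thm}

\begin{proof}
Write $W(\tau_j)=(D_j,\A_j)$. Stop when $D_j>T$. Otherwise let $T_i$ be the first level above $D_j$, and take a step of scale $\min(c_*,c')$, where
\begin{equation}\label{timescale}
 c'=\big((T_i-D_j)/(2R_0)\big)^\alpha .
\end{equation}
This is well defined, because almost surely $D$ hits none of the levels \cite[Section III.2]{Be}. Apart from the terminal jump, $D$ stays strictly below $T_i$ during the step. So every level $T_i$ is passed by a terminal jump, whose time and endpoints are in the output. These are the required vectors. Since $D(L(T_i)-)<T_i<D(L(T_i))$, we have $Y^-(T_i)=\A(L(T_i)-)$.

Let $D_j^-$ be $D_j$ minus the first coordinate of the terminal jump at $\tau_j$, with $D_0^-=0$. Define
\[
 \widehat Y^-(t)=\A_j\ \text{ on }[D_j,D_{j+1}),\qquad
 \widehat Y^+(t)=\A_j\ \text{ on }[D_j^-,D_{j+1}^-).
\]
For $D_j<s<D_{j+1}$ we have $\tau_j<L(s)\le\tau_{j+1}$, and so $|\A(L(s)-)-\A_j|\le\varepsilon$. This proves the bound for $Y^-$. For $D_j^-\le t<D_j$ we have $Y^+(t)=\A_j$. For $D_j\le t<D_{j+1}^-$ we have $\tau_j\le L(t)\le\tau_{j+1}$, and $L(t)=\tau_{j+1}$ is possible only if the terminal jump at $\tau_{j+1}$ is zero. In either case $|Y^+(t)-\A_j|\le\varepsilon$ by Theorem \ref{step}(a).

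The L\'evy measure of $D$ gives $(x,\infty)$ a mass proportional to $x^{-\alpha}$. By Theorem \ref{step}(b), a step of scale $c'$ passes the next level with probability at least a constant $\kappa_1>0$. The number of these steps is therefore dominated by a sum of $l$ geometric variables. A step of scale $c_*$ occurs only if $Tc_*^{-1/\alpha}\ge2R_0$, and then it ends beyond $T$ with probability at least $C^{-1}c_*T^{-\alpha}$. The number of these steps is dominated by a geometric variable with mean $CT^\alpha/c_*$. This gives the cost bound.

Finally let $\A$ be strictly operator stable, and put $R_1=R_0\sup_{c\le1}\|c^E\|$. Then $\varepsilon\le R_1\|c_*^E\|$, and by scaling
\[
 \eta_{\A}(|x|>2\varepsilon)=c_*^{-1}\eta_{\A}(|c_*^Ex|>2\varepsilon)
 \ge c_*^{-1}\inf_{|w|=1}\eta_{\A}(|\langle w,x\rangle|>2R_1).
\]
By fullness the symmetric convex hull of $\supp\eta_{\A}$ contains a neighborhood of zero. It is invariant under all $c^E$, so it equals $\R^d$. The function of $w$ on the right is thus positive. It is also lower semicontinuous, so its infimum is positive. By the compensation formula, the expected number of jumps of $\A$ in $[0,L(T)]$ with norm greater than $2\varepsilon$ is $\E L(T)\,\eta_{\A}(|x|>2\varepsilon)$, and $\E L(T)$ is proportional to $T^\alpha$. A jump of $\A$ at $u<L(T)$ is a jump of $Y^-$ at $D(u)$ and of $Y^+$ at $D(u-)$. Since $D$ is strictly increasing, the last claim follows.
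\end{proof}

\begin{rem}
A function within uniform distance $\varepsilon$ of $Y^\pm$ is discontinuous at every jump of norm greater than $2\varepsilon$. In the strictly stable case the cost in Theorem \ref{paths} is therefore of optimal order as $\varepsilon\to0$, among all algorithms that list the discontinuities of their output. The choice $c_*=\infty$ gives the finite-dimensional distributions alone, at cost $O(l)$. The output also determines the L\'evy walk limit at the times $T_i$, which interpolates linearly between $W(L(T_i)-)$ and $W(L(T_i))$.
\end{rem}

We turn to absorbing boundaries. Let $\Omega\ne\R^d$ be an open set containing $0$. We say that its complement is \emph{thick} if there is $\kappa_0>0$ such that, for all $z\notin\Omega$ and $c>0$, the set $c^{-E}(\Omega^{\complement}-z)$ contains a ball of radius $\kappa_0$ inside the unit ball. This holds for every convex $\Omega$ and every $E$, because then the set contains a half-space through the origin. For $E=\beta^{-1}\mathrm{Id}$ it also holds for every bounded Lipschitz domain.

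Let $\mathbb K$ be the closed ball about $0$ of radius $R_1=R_0\sup_{c\le1}\|c^E\|$. A \emph{gauge} of $\Omega$ is a measurable function $c:\Omega\to(0,\infty)$ with
\[
 x+c(x)^E\mathbb K\subset\Omega,\qquad x+(2c(x))^E\mathbb K\not\subset\Omega .
\]
A gauge with dyadic values always exists. For $E=\beta^{-1}\mathrm{Id}$ one can take $c(x)=\frac12(\operatorname{dist}(x,\partial\Omega)/R_1)^\beta$. As with the distance function in the classical walk on spheres, we count an evaluation of the gauge as one operation.

\begin{thm}\label{exit}
Suppose that $\A$ is strictly operator stable, that $\eta_{\A}(\langle w,x\rangle>0)>0$ for all $w\ne0$, and that $\Omega$ has a thick complement. Let $\zeta=\inf\{u:\A(u)\notin\Omega\}$. Then
\[
 \big(\zeta,\ W(\zeta-),\ W(\zeta)\big)
\]
has a fast sampler, and its number of steps has an exponential tail. The processes $Y^+$ and $Y^-$ leave $\Omega$ at the times $D(\zeta-)$ and $D(\zeta)$, both by a jump to $\A(\zeta)$. The exit event can be sampled jointly with the exact vectors of Theorem \ref{paths}, at a cost with $L^p$-norm at most $C_p\,l$.
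\end{thm}

\begin{proof}
From a position $x\in\Omega$ take a step of scale $c(x)$. During a step of this or any smaller scale, $\A$ stays in the compact set $x+c(x)^E\mathbb K\subset\Omega$, apart from the terminal jump. So if the walk leaves $\Omega$, it does so at time $\zeta$ by a terminal jump, and the exit event is in the output. The statement on $Y^\pm$ then follows from \eqref{limits}. We show that there is an integer $q$ such that, from any position, the walk leaves $\Omega$ within $q+1$ steps with probability bounded away from zero.

Let $\mathcal S$ be the support of $\eta_{\A}$ in $\R^d$. It contains $0$ and is invariant under all $c^E$. Let $G$ be the closure of the set of finite sums of points of $\mathcal S$. We claim that $G=\R^d$. By assumption $\mathcal S$ lies in no half-space through $0$, so it generates $\R^d$ as a convex cone. For $x\in G$ write $-x=\sum_i\lambda_iy_i$ with $\lambda_i\ge0$ and $y_i\in\mathcal S$. By Dirichlet's approximation theorem there are integers $N\ge1$ and $n_i\ge0$ for which all $|N\lambda_i-n_i|$ are arbitrarily small. Then $(N-1)x+\sum_in_iy_i$ is arbitrarily close to $-x$. Hence $G$ is a closed subgroup. The curves $c\mapsto c^Ex$ show that it is connected. So it is a linear subspace, and the claim follows.

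By Theorem \ref{step}(c) the support of $\A(\tau)$ contains $\mathcal S$ and an open ball $B(x_0,r)$. By the claim and compactness, there are finitely many chains $x_0,x_1,\dots,x_q$ with increments in $\mathcal S$ such that every point of $2^E\mathbb K$ is at distance less than $r/4$ from the endpoint of one of them. Since $0\in\mathcal S$, we may give them a common length $q\ge1$. Put $g=r/(4q)$ and $r_i=r/2-ig$.

Now let the walk be at $x$. Replace $\Omega$ by $c(x)^{-E}(\Omega-x)$, which preserves thickness with the same $\kappa_0$. By strict stability we may thus assume that $x=0$ and $c(0)=1$. Then $\Omega^\complement$ meets $2^E\mathbb K$, so it meets $B(x_q,r_q)$ for one of the chains. Let $i$ be the first index for which $B(x_i,r_i)$ contains a point $z\notin\Omega$. By thickness, $B(z,g/2)\cap\Omega^\complement$ contains a ball $B(z',g')$, where $g'>0$ depends only on $g$, $E$ and $\kappa_0$.

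Shift the chain by $w=z'-x_i$. We have $|w|\le r_i+g/2\le3r/4$. For $j<i$ the ball $B(x_j,r_j)$ lies in $\Omega$, so $x_j+w$ has distance at least $g/2$ from $\Omega^\complement$. Consider the event that the first step ends near $x_0+w$, and that the next $i$ steps have increments near $x_1-x_0,\dots,x_i-x_{i-1}$, each with an error less than $\min(g',g/4)/(q+1)$. On this event the walk ends in $B(z',g')\subset\Omega^\complement$. Its intermediate positions are bounded and have distance at least $g/4$ from $\Omega^\complement$. Since $\Omega^\complement$ meets $2^E\mathbb K$, their gauges lie in a fixed compact subinterval of $(0,\infty)$.

The probability that $c^E\A(\tau)$ falls in an open ball of given radius about $y$ is lower semicontinuous in $(c,y)$. It is positive for $y\in\mathcal S$ and every $c$, and for $c=1$ and $|y-x_0|\le3r/4$. By compactness each prescribed step has conditional probability at least a constant $\kappa_2>0$. Hence the walk leaves $\Omega$ within $q+1$ steps with probability at least $\kappa_2^{q+1}$, and the number of steps has an exponential tail.

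For the joint sample, use the minimum of $c(x)$ and the scale $c'$ from \eqref{timescale}. Drop the first constraint after the exit, and the second after the last level. Whenever the scale is $c'$, the step passes a level with probability at least $\kappa_1$. Follow the chain above until such a step occurs. This shows that $q+1$ consecutive steps produce the exit or pass a level with conditional probability at least $\min(\kappa_1,\kappa_2)^{q+1}$. At most $l+1$ such successes are needed.
\end{proof}

The first part of this proof does not use $D$. It applies to any strictly operator stable $\A$ without Gaussian part that satisfies the condition on $\eta_{\A}$. For example, it gives the first passage time, undershoot and overshoot of every real strictly stable process with jumps of both signs. Some condition on $\eta_{\A}$ is needed for our method, since the walk cannot reach a boundary that the process crosses continuously.

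The bounds in Theorem \ref{step}(a) also permit an exponential change of measure in each step. We record this for the tempered stable processes on the line.

\begin{cor}\label{tempered}
Let $X$ be a real L\'evy process without Gaussian part, with arbitrary drift, and with L\'evy density $c_\pm|x|^{-1-\beta}e^{-\ell_\pm|x|}$ for $\pm x>0$. Here $1<\beta<2$, $c_\pm>0$ and $\ell_\pm\ge0$. If $\zeta$ is the exit time from a bounded open interval containing $0$, then $(\zeta,X(\zeta-),X(\zeta))$ has a fast sampler.
\end{cor}

\begin{proof}
Let $W=(W_+,W_-)$ have independent, centered, spectrally positive $\beta$-stable components with L\'evy densities $c_\pm x^{-1-\beta}$. Put $\ell=(\ell_+,\ell_-)$ and $e^\psi=\E e^{-\langle\ell,W(1)\rangle}$. Under the measure with density process $e^{-\langle\ell,W(t)\rangle-\psi t}$, the process $W_+(t)-W_-(t)+bt$ has the law of $X$ for a suitable $b$; see \cite[Section 33]{Sa}.

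At distance $r$ from the boundary use the scale $c$ given by
\[
 c^{1/\beta}=\min\big(1,\ r/((2+|b|)R_0)\big).
\]
Since $c\le c^{1/\beta}$, the process moves by less than $r$ apart from the terminal jump. The duration of the step is bounded. By optional stopping, its law under the new measure is its old law weighted by the density at the end of the step. The terminal jump has nonnegative components and $c\le1$, so this weight is bounded by a constant. The new step is therefore obtained by rejection, with a constant acceptance probability.

The interval is bounded, so $r\le C_1c^{1/\beta}$ for some $C_1\ge R_0$. A terminal jump towards the nearest endpoint, with size between $2C_1c^{1/\beta}$ and $3C_1c^{1/\beta}$, leaves the interval. By Theorem \ref{step}(b) this event has probability bounded away from zero, and on it the weight is bounded away from zero as well. Hence the number of steps has an exponential tail, and \eqref{holder} completes the proof.
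\end{proof}

\appendix

\section{A Bernoulli factory}

The following algorithm is Huber's \cite{Hu}, with a random initial state. We choose its thresholds so that all moments of the cost are easily seen to be finite.

\begin{lem}\label{factory}
Let $\theta\in(0,1/4]$ be known, and let independent coins with an unknown success probability $p\ge2\theta$ be available. Then a coin with success probability $\theta/p$ can be generated with a number of flips and operations that has finite moments of all orders.
\end{lem}

\begin{proof}
Put $q=1-p$ and $C_j=(1-2\theta+2^{-j}\theta)^{-1}$ for $j\ge0$. Then
\[
 (1-\theta)^{-1}\le C_j\le2,\qquad 1-C_jq\ge2^{-j}\theta,\qquad C_j/C_{j+1}\le1-2^{-j-1}\theta .
\]
The algorithm has states $(i,j)$, to which we assign the value $(C_jq)^i$. It starts with $j=0$ and with $i\ge0$ drawn with probability $\theta(1-\theta)^i$. The initial value has mean $\sum_i\theta q^i=\theta/p$.

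If $i=0$, output $1$. If $0<i<4^j$, flip a coin. On failure replace $i$ by $i-1$. On success replace it by $i-1+G$, where $\PP(G=k)=(C_j-1)C_j^{-k}$ for $k\ge1$. If $i\ge4^j$, move to $(i,j+1)$ with probability $(C_j/C_{j+1})^i$, and output $0$ otherwise. Since $q+p\,\E(C_jq)^G=C_jq$, the value is a bounded martingale which ends at the output.

For fixed $j$ the index $i$ performs a random walk with bounded variance and with drift $(1-C_jq)/(C_j-1)\ge2^{-j}\theta$. By Chebyshev's inequality it leaves $(0,4^j)$ within $C8^j$ moves with probability at least $1/2$, from any starting point. The number of moves with index $j$ therefore has $L^m$-norm at most $C_m8^j$. The index $j+1$ is reached with probability at most $\exp(-2^{j-1}\theta)$. By \eqref{holder} the cost has finite moments of all orders. In particular the algorithm stops, and its output has mean $\theta/p$.
\end{proof}

\end{document}
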